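\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}

\title{Average Redundancy of Patterns: A Proof by One Gaussian Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average redundancy of codes for \emph{patterns} of $n$ i.i.d.\ symbols
from an alphabet of size $k$ is considered. Shamir proved that the maximin and
minimax redundancies are essentially at least $0.5\log(n/k^3)$ bits per
parameter for small $k$, and of order at least $n^{(1-\eps)/3}$ bits in total
for large $k$. A short proof of both bounds is given. It uses Jensen's
inequality, the variance of a binomial variable and one Gaussian integral, and
constructs no set of distinguishable sources. The result holds for all $n$ and
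$k$ and has no loss of $n^{\eps}$. The same inequality gives the bound for most
sources when $k\le n^{1/3}/8$; for $k\ge n^2$ that bound is shown to fail under
the uniform prior. A simple code shows that the minimax redundancy is
$0.5(k-1)\log(n/k^3)+O(k)$ bits for all $2\le k\le n^{1/3}$.
\end{abstract}

\section{Introduction}

When the alphabet of a source is unknown, a sequence can be sent in two parts:
the list of its distinct letters, and its \emph{pattern}, in which each letter
is replaced by the rank of its first appearance. Thus ``banana'' has pattern
123232. Separate coding of the two parts was proposed by {\AA}berg, Shtarkov and
Smeets \cite{ASS}. Jevti\'c, Orlitsky, Santhanam and Zhang \cite{JOS,OSZ}
showed that the worst case redundancy of patterns is between the orders
$n^{1/3}$ and $n^{1/2}$ bits when the alphabet is unrestricted.

The average case was taken up by Shamir \cite{Sh}. His main theorem
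\cite[Theorem~1]{Sh} is a lower bound on the maximin and minimax redundancies
for every alphabet size. Garivier \cite{Ga} and Acharya, Das and Orlitsky
\cite{ADO} later improved the bound for unrestricted alphabets by other
arguments.

In this paper we derive Shamir's theorem, in a stronger form, from a single
Kraft-type inequality: for any code, the average over all sources of
$2^{-\text{redundancy}}$ is small. The proof of the inequality takes a few
lines. Jensen's inequality turns it into the maximin bound, and Markov's
inequality turns it into a bound for most sources. We also give a short proof
of the upper bound of \cite{Sh}.

Section~\ref{s:not} fixes notation, Section~\ref{s:back} reviews earlier proofs
and the origin of the ideas used here, and Section~\ref{s:main} lists the
results. The main theorem is proved in Section~\ref{s:maximin}, which relies
only on the definitions. Sections~\ref{s:most} and~\ref{s:up} treat most
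sources and upper bounds. Sections~\ref{s:disc} and~\ref{s:sum} conclude.

\section{Notation and Definitions}\label{s:not}

\subsection{Sources and Patterns}

Logarithms are to base 2, and $\ln$ is the natural logarithm. Let $\Lambda_k$ be
the set of probability vectors $\theta=(\theta_1,\dots,\theta_k)$, and write
$d=k-1$. Zero components are allowed, so $\Lambda_j\subseteq\Lambda_k$ for
$j\le k$. In the coordinates $\theta_1,\dots,\theta_d$ the set $\Lambda_k$ has
volume $1/d!$. The uniform prior $\mu_k$ therefore has density $d!$.

Under $\theta$, the sequence $X\in\{1,\dots,k\}^n$ is i.i.d., with law
$P_\theta$ and expectation $E_\theta$. The relative frequency of letter $i$ in
$x$ is $\hat\theta_i(x)$. The pattern of $x$ is $\Psi(x)$, and a pattern $\psi$
has probability $P^\Psi_\theta(\psi)=\sum_{x:\Psi(x)=\psi}P_\theta(x)$.

\subsection{Universal Coding}

A \emph{code} is a length function $L$ on the patterns of length $n$, with
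values in $[0,\infty]$, such that $Q=2^{-L}$ satisfies Kraft's inequality
$\sum_\psi Q(\psi)\le1$. Its average redundancy per symbol is
\[
 R_n(L,\theta)=\frac1n\,E_\theta\log\frac{P^\Psi_\theta(\Psi(X))}{Q(\Psi(X))}\ \ge 0,
\]
that is, the mean length minus the pattern entropy, divided by $n$. The minimax
and maximin redundancies are
\[
 R_n^+(k)=\inf_L\sup_{\theta\in\Lambda_k}R_n(L,\theta),\qquad
 R_n^-(k)=\sup_w\inf_L\int R_n(L,\theta)\,w(d\theta),
\]
where $w$ ranges over priors on $\Lambda_k$. Since a supremum dominates an
average, $R_n^+(k)\ge R_n^-(k)$.

\section{Technical Background}\label{s:back}

\subsection{Earlier Bounds for Patterns}

The proof in \cite{Sh} places sources on a quadratically spaced grid and keeps
the ordered ones. It counts lattice points in a ball, proves a large deviation
bound for the empirical frequencies, and checks by a case analysis that sorting
the frequencies does not spoil distinguishability. It then applies the
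redundancy-capacity theorem. The bound for most sources needs a second
construction, by sphere packing, and the theorem of Merhav and Feder \cite{MF}.

Garivier \cite{Ga} obtains $1.84\,(n/\log n)^{1/3}$ bits, using fine results on
integer partitions with small summands. Acharya, Das and Orlitsky \cite{ADO}
obtain $0.3\,n^{1/3}$ bits from a family of distinguishable sources, indexed by
an error-correcting code and analyzed under Poisson sampling. These two bounds
are stated for unrestricted alphabets and do not give the dependence on $k$.
Upper bounds of order $n^{1/3}$ times a power of $\log n$ appear in
\cite{ADO,ADJOS,Ta}.

\subsection{Origin of the Ideas Used Here}

The ingredients of our proof are known. That passing to patterns loses at most
a factor $k!$ is used for the worst case in \cite{ASS}, for counting grid points
in \cite{Sh}, and for entropies in \cite{ShE}. That an accurate estimator forces
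high redundancy underlies Rissanen's bound \cite{Ri}. The Gaussian form of this
principle is the Shannon lower bound of rate-distortion theory, whose use in
universal coding goes back to Davisson, McEliece, Pursley and Wallace
\cite{DMPW}. Our use of Jensen's inequality is the easy half of the Gibbs
(Donsker--Varadhan) variational formula. For Kraft-type inequalities as a route
to the Shannon lower bound in lossy coding, see Merhav \cite{Me}. What we add is
their combination in Lemma~\ref{lem}, which I have not found in the literature
on patterns.

\section{The Main Results}\label{s:main}

Fix $0<\eps<1$ and put $\kappa=(\pi n^{1-\eps}/2)^{1/3}$. Theorem~1 of
\cite{Sh} states that, as $n\to\infty$, both $R_n^+(k)$ and $R_n^-(k)$ are at
least
\begin{equation}\label{target}
 \begin{cases}
 \dfrac{k-1}{2n}\log\dfrac{n^{1-\eps}}{k^3}+\dfrac{k-1}{2n}\log\dfrac{\pi e^3}{2}
   -O\Big(\dfrac{\log k}{n}\Big), & k\le\kappa,\\[3mm]
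 \Big(\dfrac\pi2\Big)^{1/3}(1.5\log e)\,n^{-(2+\eps)/3}
   -O\Big(\dfrac{\log n}{n}\Big), & k>\kappa.
 \end{cases}
\end{equation}
We prove the following.
\begin{itemize}
\item Both lines of \eqref{target} hold, as consequences of one bound valid for
all $n$ and $k$ (Theorem~\ref{t1}).
\item The bound for most sources \cite[Theorem~2]{Sh} holds for
$k\le n^{1/3}/8$, which covers its whole first region for large $n$
(Theorem~\ref{t2}). Under the uniform prior it is false for $k\ge n^2$
(Proposition~\ref{p1}).
\item The upper bound \cite[Theorem~3]{Sh} holds with no condition on small
letter probabilities, and $k^2$ in it can be improved to $k^3$ when
$k\le n^{1/3}$ (Theorem~\ref{t3}).
\end{itemize}
The sequential algorithms of \cite{Sh} are not considered.

\section{A Maximin and Minimax Lower Bound}\label{s:maximin}

\begin{theorem}\label{t1}
For all $n\ge1$ and $1\le j\le k$,
\begin{equation}\label{main}
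 R_n^+(k)\ \ge\ R_n^-(k)\ \ge\ \frac{j-1}{2n}\log\frac{n}{2\pi e\,j^3}.
\end{equation}
In particular, \eqref{target} holds for every $k$ as soon as
$n^\eps\ge\pi^2e^4$, with its two error terms replaced by $0$ and $(3\log e)/n$.
\end{theorem}

The idea is that each sequence $x$ can be given a Gaussian weight in $\theta$,
centered at $\hat\theta(x)$, at no cost on average. Integrating over $\theta$
gives the same small number for every $x$, and what remains is Kraft's sum with
each pattern counted at most $k!$ times. We carry this out in a lemma and then
deduce the theorem.

\begin{lemma}\label{lem}
For all $n\ge1$, $k\ge2$ and every code $L$, with $d=k-1$,
\begin{equation}\label{kraft}
 \int 2^{-nR_n(L,\theta)}\,\mu_k(d\theta)
 \ \le\ k!\,d!\Big(\frac{2\pi e}{nd}\Big)^{d/2}
 \ \le\ \Big(\frac{2\pi e\,k^3}{n}\Big)^{d/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
 g_\theta(x)=\exp\Big\{\frac d2-\frac{nd}{2}\sum_{i=1}^{d}
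 \big(\hat\theta_i(x)-\theta_i\big)^2\Big\}.
\]
Since $E_\theta(\hat\theta_i-\theta_i)^2=\theta_i(1-\theta_i)/n\le\theta_i/n$,
we have $E_\theta\log g_\theta(X)\ge0$. Also
$P_\theta^\Psi(\Psi(x))\ge P_\theta(x)$. These two facts, followed by Jensen's
inequality, give
\[
 -nR_n(L,\theta)\ \le\ E_\theta\log\frac{Q(\Psi(X))\,g_\theta(X)}{P_\theta(X)}
 \ \le\ \log\sum_{x}Q(\Psi(x))\,g_\theta(x).
\]
For each $x$, the integral of $g_\theta(x)$ over
$(\theta_1,\dots,\theta_d)\in\mathbb R^d$ equals $(2\pi e/(nd))^{d/2}$. As
$\mu_k$ has density $d!$, it follows that
\[
 \int 2^{-nR_n(L,\theta)}\,\mu_k(d\theta)
 \ \le\ d!\Big(\frac{2\pi e}{nd}\Big)^{d/2}\sum_x Q(\Psi(x)).
\]
A sequence is determined by its pattern and by an assignment of distinct
letters to the indices. So a pattern comes from at most $k!$ sequences, and the
last sum is at most $k!$. The second inequality in \eqref{kraft} follows from
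$k!\le k^d$ and $d!\le d^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The case $j=1$ is trivial. For $j\ge2$, $\mu_j$ is a prior on $\Lambda_k$. By
Jensen's inequality and Lemma~\ref{lem}, every code satisfies
\begin{equation}\label{jensen}
 \int nR_n(L,\theta)\,\mu_j(d\theta)\ \ge\
 -\log\int2^{-nR_n(L,\theta)}\,\mu_j(d\theta)\ \ge\
 \frac{j-1}{2}\log\frac{n}{2\pi e\,j^3}.
\end{equation}
This is \eqref{main}. If $n^\eps\ge\pi^2e^4$, then $n/(2\pi e)\ge(e\kappa)^3$,
so
\[
 nR_n^-(k)\ \ge\ \frac{j-1}{2}\log\frac{e^3\kappa^3}{j^3}.
\]
For $k\le\kappa$, the choice $j=k$ gives the first line of \eqref{target}. For
$k>\kappa$, the choice $j=\lfloor\kappa\rfloor$ gives
$nR_n^-(k)\ge(1.5\log e)(\kappa-2)$, which is the second line.
\end{proof}

The main theorem is now proved. Estimating the factorials more carefully also
improves the constant $0.3$ of \cite{ADO}.

\begin{corollary}\label{cor}
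If $k\ge(n/2\pi)^{1/3}+1$, then $nR_n^-(k)\ge1.17\,n^{1/3}-O(\log n)$.
\end{corollary}

\begin{proof}
Let $m=\lfloor(n/2\pi)^{1/3}\rfloor$ and assume $n\ge7$, so that $m\ge1$. Since
$m!\le e\sqrt m\,(m/e)^m$, the middle term of \eqref{kraft} for alphabet size
$m+1$ is at most
\[
 e^2m(m+1)\Big(\frac{2\pi m^3}{e^3n}\Big)^{m/2}\le e^2m(m+1)\,e^{-3m/2}.
\]
Use this in \eqref{jensen} with $j=m+1$, and note that
$(1.5\log e)(2\pi)^{-1/3}>1.17$.
\end{proof}

\section{A Lower Bound for Most Sources}\label{s:most}

Put $\lambda=\frac12(n^{1-\eps}/\pi)^{1/3}$. Theorem~2 of \cite{Sh} asserts
that for every code, outside a set of sources of vanishing volume,
$nR_n(L,\theta)$ is at least
\begin{equation}\label{target2}
 \begin{cases}
 \frac d2\log\frac{n^{1-\eps}}{k^3}-\frac d2\log\frac{8\pi}{e^3}-O(\log k),
   & k\le\lambda,\\[1mm]
 (1.5\log e)\,\lambda-O(\log n), & k>\lambda.
 \end{cases}
\end{equation}

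\begin{theorem}\label{t2}
For all $n\ge1$, $k\ge2$ and every code $L$,
\begin{equation}\label{most1}
 \mu_k\Big\{\theta: nR_n(L,\theta)\le\frac d2\log\frac{n^{1-\eps}}{k^3}\Big\}
 \le\Big(\frac{2\pi e}{n^\eps}\Big)^{d/2}.
\end{equation}
If $\lambda<k\le n^{1/3}/8$, then also
\begin{equation}\label{most2}
 \mu_k\big\{\theta: nR_n(L,\theta)\le(1.5\log e)\lambda\big\}\le e^{1.7-0.2\lambda}.
\end{equation}
\end{theorem}

Both right sides tend to zero as $n\to\infty$. Since $8\pi>e^3$, \eqref{most1}
implies the first line of \eqref{target2}, and \eqref{most2} gives the second
line in the stated range.

\begin{proof}
By Markov's inequality and Lemma~\ref{lem}, for every real $t$,
\[
 \mu_k\{nR_n(L,\theta)\le t\}\le2^t\,(2\pi e\,k^3/n)^{d/2}.
\]
Taking $t=\frac d2\log(n^{1-\eps}/k^3)$ gives \eqref{most1}. For \eqref{most2},
take $t=(1.5\log e)\lambda$ and use $2\pi e\,k^3/n\le2\pi e/512<e^{-3.4}$ and
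$d>\lambda-1$.
\end{proof}

The second line of \eqref{target2} is claimed in \cite{Sh} for all $k>\lambda$,
including $k>n$. If volume means unnormalized Lebesgue measure, the claim is
trivially true, because all of $\Lambda_k$ has volume $1/d!\to0$. If it means
probability under $\mu_k$, as in the description of ``most sources'' in the
introduction of \cite{Sh}, then some upper limit on $k$ is necessary.

\begin{proposition}\label{p1}
There is a code $L$ such that, for every $k\ge n^2$,
\[
 \mu_k\{\theta:nR_n(L,\theta)\ge\lambda\}\le\frac{2+2\lceil\log n\rceil}{\lambda}
 \longrightarrow0.
\]
\end{proposition}

\begin{proof}
For each position that repeats an earlier letter, send the bit 1, the position,
and the position where that letter first appeared. End with the bit 0. This is
a prefix code for patterns, of length $1+(1+2\lceil\log n\rceil)T$, where $T$ is
the number of repeats. Now $E_\theta T\le\binom n2\sum_i\theta_i^2$, and
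$\sum_i\theta_i^2$ has mean $2/(k+1)$ under $\mu_k$. Hence the $\mu_k$-mean of
$E_\theta T$ is at most 1, and that of $E_\theta L$ is at most
$2+2\lceil\log n\rceil$. Since $nR_n(L,\theta)\le E_\theta L$, Markov's
inequality completes the proof.
\end{proof}

This does not affect \eqref{target}, where the prior may be placed on a face of
the simplex.

\section{Upper Bounds}\label{s:up}

\begin{theorem}\label{t3}
For all $n\ge1$ and $k\ge2$ there is a code $L_k$ such that, for every
$\theta\in\Lambda_k$,
\begin{equation}\label{up}
 nR_n(L_k,\theta)\le d\log\big(1+\sqrt{n/d^3}\,\big)+9k .
\end{equation}
\end{theorem}

Together with Theorem~\ref{t1}, this gives
\begin{equation}\label{tight}
 nR_n^{\pm}(k)=\frac{k-1}{2}\log\frac{n}{k^3}+O(k),\qquad 2\le k\le n^{1/3},
\end{equation}
with an absolute implied constant. The closest earlier bound I know is
$(1+\eps)\frac d2\log(n(\log n)^2/k^3)$, proved for monotonic distributions in
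\cite[Theorem~4]{ShM}. It carries over to patterns by data processing.

Theorem~\ref{t3} also yields \cite[Theorem~3]{Sh}. There is a code $L_0$ with
$nR_n(L_0,\theta)\le\pi\sqrt{2n/3}\,\log e$ for every i.i.d.\ source, up to
rounding of lengths \cite{OSZ}; this result is quoted in \cite{Sh} as well. The
function $L^*=1+\min\{L_0,\ \min_{k\ge2}(k+L_k)\}$ satisfies Kraft's inequality
and is never more than one bit longer than $L_0$. This is the second region of
that theorem. For $2\le k\le\sqrt n$ we have $1+\sqrt{n/d^3}\le3\sqrt n/k$ and
$k\le2d$. So, once $n^\eps\ge2^{46}$,
\[
 nR_n(L^*,\theta)\le\frac d2\log\frac n{k^2}+23d\le\frac d2\log\frac{n^{1+\eps}}{k^2}
 \qquad\text{for all }\theta\in\Lambda_k,
\]
which implies the first region.

The proof uses a quadratic grid, as in \cite{Sh}. As in \cite{ADO,ShM}, it
quantizes the true source rather than an estimate, so that data processing
removes the need to analyze pattern probabilities. We bound the quantization
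cost first and the size of the grid second.

\begin{proof}[Proof of Theorem~\ref{t3}]
Permuting $\theta$ does not change $P^\Psi_\theta$, so assume
$\theta_1\le\dots\le\theta_k$. Put
\[
 u_i=\sqrt{n\theta_i},\qquad b_i=\lfloor u_i\rfloor+1,\qquad
 S=\sum_{i=1}^k b_i^2,\qquad \varphi_i(b)=b_i^2/S .
\]
Let $B$ be the set of all vectors $b$ obtained in this way, and let $Q=2^{-L_k}$
be the average of $P^\Psi_{\varphi(b)}$ over $b\in B$. Keeping one term of the
average and applying the data processing inequality for the divergence $D$, we
get
\[
 nR_n(L_k,\theta)\le\log|B|+nD(\theta\|\varphi(b)).
\]
By $\ln t\le t-1$, $\sum_i u_i^2=n$ and $0<b_i-u_i\le1$,
\begin{align*}
 \frac{nD(\theta\|\varphi(b))}{\log e}
 &=\sum_i2u_i^2\ln\frac{u_i}{b_i}+n\ln\frac Sn
 \le\sum_i\Big[2u_i^2\Big(\frac{u_i}{b_i}-1\Big)+b_i^2-u_i^2\Big]\\
 &=\sum_i(b_i-u_i)^2\Big(1+\frac{2u_i}{b_i}\Big)\le3k .
\end{align*}

To count $B$, note that the $d$ positive integers $b_i+i-1$, $i\le d$, are
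strictly increasing. By Cauchy--Schwarz their sum is at most $s=\sqrt{nd}+d^2$.
There are $\binom{\lfloor s\rfloor}{d}\le s^d/d!$ tuples of $d$ positive
integers with sum at most $s$, and a strictly increasing tuple has $d!$ distinct
rearrangements. Since $d!\ge(d/e)^d$, the number of possible $(b_1,\dots,b_d)$
is at most
\[
 \frac{s^d}{(d!)^2}\le e^{2d}\big(1+\sqrt{n/d^3}\,\big)^d .
\]
If $u$ and $u'$ give the same $b_1,\dots,b_d$, then
\[
 |u_k^2-(u_k')^2|\le\sum_{i\le d}|u_i-u_i'|\,(u_i+u_i')\le d\,(u_k+u_k'),
\]
so $|u_k-u_k'|\le d$. Thus $b_k$ has at most $d+1\le e^d$ possible values, and
$\log|B|\le d\log(1+\sqrt{n/d^3})+3d\log e$. Finally, $(3d+3k)\log e+1\le9k$,
so \eqref{up} holds even if the lengths are rounded up to integers.
\end{proof}

\section{Discussion}\label{s:disc}

A proof by distinguishability must recover the source from the pattern alone,
with high probability. This is what calls for separated sources, tail bounds
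and control of the sorted frequencies. Lemma~\ref{lem} recovers nothing. Its
weight $g_\theta$ depends on the labeled sequence, which the decoder never sees.
That is harmless, because the sum runs over all labelings at a total price of
$k!$. A second moment then replaces the tail bounds, and no slack $n^\eps$ is
needed. By \eqref{tight}, these simplifications lose only $O(1)$ bits per
parameter when $k\le n^{1/3}$.

Two questions are not settled here. For unrestricted alphabets, a
polylogarithmic factor separates Corollary~\ref{cor} from the upper bounds of
\cite{ADO,ADJOS,Ta}. Also, we do not locate the alphabet size between
$n^{1/3}/8$ and $n^2$ at which the bound for most sources stops holding.

\section{Summary and Conclusions}\label{s:sum}

Shamir's maximin and minimax lower bound for patterns follows, in both of its
regions and without the factor $n^{-\eps}$, from one integrated Kraft
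inequality. The same inequality bounds the redundancy for most sources when
$k\le n^{1/3}/8$. A mixture over a quadratic grid shows that the lower bound is
tight to within $O(k)$ bits for $k\le n^{1/3}$.

\end{document}
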